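\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
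\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Families of rational curves and tropical curves]{Families of
rational curves on toric varieties and complex tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the dimension hypothesis from the correspondence theorem of
Nishinou and Siebert. The space of rational curves on a toric variety
meeting any number of general orbits of subtori is homotopy equivalent
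to a polyhedral complex of complex tropical curves. We also obtain its
homeomorphism type and a formula for its Hodge numbers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Mikhalkin \cite{Mi2} reduced the enumeration of curves on toric
surfaces to a problem about graphs in the plane. Nishinou and Siebert
(\cite{NS}, Theorem~8.3) did the same for rational curves in any
dimension. They fix the contact orders with the toric boundary and ask
the curves to meet general orbits of subtori, with as many conditions
as there are parameters. The number of solutions is then a weighted
number of tropical curves. Their theorem has since been reproved by
tropicalizing moduli spaces \cite{Gr1}, \cite{Ra}. It has been extended
to cross-ratio conditions and more general ground fields \cite{Ty}, to
descendants \cite{MR}, and recently to genus one \cite{CK}.

All these counts require enough conditions to leave a finite set. With
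fewer conditions the curves form a smooth affine variety $\shR$ of
positive dimension, and in place of its number of points one asks for
its topology and its Hodge numbers. The tropical curves are known to
form the tropicalization of $\shR$, see \cite{Ra}, \cite{Ty}. For
one-parameter families of plane curves the genus was studied by
Pandharipande \cite{Pa}. General results on tropicalizations describe
the part of lowest weight in the limit cohomology \cite{HK} and express
additive invariants through initial degenerations or polytopes
\cite{KS}, \cite{Gr2}. If a tropicalization is smooth, it yields all
Hodge numbers \cite{IKMZ}, and for hypersurfaces also the topological
type \cite{Mi1}, \cite{KZ}. But spaces of constrained tropical curves
are not smooth in general. Their multiplicities are the whole point of
\cite{NS}, and in Example~\ref{ex lines} the tropical space is a tree
while $\shR$ has arbitrarily large genus.

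Our main result, Theorem~\ref{main theorem}, is a correspondence for
any number of conditions. The variety $\shR$ is given by monomial
equations in the differences $z_{ij}$ of the special points on $\PP^1$,
together with the relations $z_{ij}+z_{jk}+z_{ki}=0$. Keep the monomial
equations and read the relations with Viro's tropical addition of
complex numbers \cite{Vi}. The solutions, which we call complex
tropical curves, form a finite polyhedral complex. We show that it is
homotopy equivalent to $\shR$. In dimension zero this is the theorem of
Nishinou and Siebert. We also identify $\shR$ up to homeomorphism, and
we write each of its Hodge numbers as a sum over characters of the
finite groups whose orders are the tropical multiplicities. The trivial
character contributes the tropical cohomology of \cite{IKMZ}. The other
contributions are cohomology groups of explicit vector bundles on
unions of boundary strata of the moduli space of stable rational
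curves. For these we have a purely combinatorial formula only after
taking alternating sums.

The statement needs the notation of Sections~\ref{sec curves}--\ref{sec
central} and is given in Section~\ref{sec main}. The degeneration of
Section~\ref{sec degeneration} is of a standard toroidal kind, and we
pass from its central to its general fiber by theorems of
Nakayama--Ogus and Illusie--Kato--Nakayama. The two main new steps are
the polyhedral model of Section~\ref{sec straightening} and the
decomposition of the structure sheaf of the central fiber in
Section~\ref{sec central}.
\smallskip

\noindent
\emph{Conventions.}\ \ The ground field is $\CC$. We fix a lattice $N$
of rank $n$ with dual $M$. For a lattice $\Lambda$ put
$\GG(\Lambda)=\Lambda\otimes\CC^*$ and $\Sc(\Lambda)=\Lambda\otimes
S^1$. We write $z^v$ for $v\otimes z$, and $\chi^\mu$ for the character
given by $\mu\in\Lambda^\vee$. The maps $z\mapsto-\log|z|$ and
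$z\mapsto z/|z|$ induce $\val:\GG(\Lambda)\to\Lambda_\RR$ and
$\arg:\GG(\Lambda)\to\Sc(\Lambda)$. The Hodge numbers of a smooth
variety $V$ are $h^{p,q}(V)=\dim\Gr_F^pH^{p+q}(V,\CC)$. The fractional
part of $\alpha\in\QQ$ is $\{\alpha\}$, and $0\in\NN$.

\section{Rational curves and tropical curves}\label{sec curves}

Fix $l\ge1$ and $e\ge2$, and put $I=\{1,\dots,l+e\}$,
$J=I\setminus\{1\}$. Fix a \emph{degree}, that is, a tuple
$\Delta=(v_j)_{j>l}$ of $e$ vectors in $N$ with sum zero. Fix also a
tuple $\mathbf L$ of linear subspaces $L_1,\dots,L_l\subset N_\QQ$, of
codimensions $d_i+1$. Put
\[
\Lambda=\bigoplus_{i=1}^l N/(L_i\cap N),\qquad r=e+n-3-\sum_{i=1}^l d_i .
\]
The setting of \cite{NS} is $r=0$, with all $v_j\neq0$. We make no
assumption on $r$.

A \emph{rational curve of degree $\Delta$} consists of distinct points
$z_i\in\PP^1$, $i\in I$, and a rational map
$\varphi:\PP^1\dashrightarrow\GG(N)$ such that $\varphi^*\chi^m$ has
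divisor $\sum_{j>l}\langle m,v_j\rangle z_j$ for all $m\in M$. If the
$v_j$ span rays of the fan of a complete toric variety $X$, these are
the torically transverse maps $\PP^1\to X$ of \cite{NS}, with $l$
marked points in the big torus and with a numbering of the points over
the boundary. In a coordinate with $z_1=\infty$ we have
$\varphi(z)=t\prod_{j>l}(z-z_j)^{v_j}$ with $t=\varphi(z_1)$. So the
moduli space is $\M_{0,I}\times\GG(N)$. Evaluation at $z_1,\dots,z_l$
defines a morphism $\ev:\M_{0,I}\times\GG(N)\to\GG(\Lambda)$. With
$z_{ij}=z_i-z_j$ its components are
\begin{equation}\label{ev}
\ev_1=t,\qquad \ev_i=t\prod_{j>l}z_{ij}^{\,v_j}\quad(2\le i\le l),
\end{equation}
the $i$-th one taken modulo $\GG(L_i\cap N)$.

A point $P\in\GG(\Lambda)$ is a tuple of orbits $Z_i$ of the subtori
$\GG(L_i\cap N)$, and $\shR(P)=\ev^{-1}(P)$ is the space of curves with
$\varphi(z_i)\in Z_i$. Over a dense Zariski open subset of
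$\GG(\Lambda)$ the morphism $\ev$ is smooth and has a compactification
with relative normal crossing boundary. There the fibers are empty or
of pure dimension $r$, they are homeomorphic to each other, and they
have the same Hodge numbers. We write $\shR_{\Delta,\mathbf L}$ for any
of these general fibers.

A \emph{tree} is a set $G$ of subsets $b\subset J$ with
$2\le|b|<|J|$, any two of which are nested or disjoint. It stands for a
graph of genus zero without divalent vertices whose legs are labelled
by $I$. The bounded edge $b$ separates the legs in $b$ from the leg
$1$. The overvalence is $\ov(G)=|I|-3-|G|$. Put $v_b=\sum_{j\in
b,\,j>l}v_j$. Let $\lambda_b\in\Lambda$ have $i$-th component $v_b$ if
$i\in b$ and $0$ otherwise, and define
\[
\eps_G:N\times\ZZ^G\longrightarrow\Lambda,\qquad
(h,\ell)\longmapsto(h,\dots,h)+\sum_{b\in G}\ell_b\lambda_b .
\]
We use the same symbol for the induced maps of vector spaces and of
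tori. A point $(h,\ell)\in N_\RR\times\RR_{\ge0}^G$ is a marked
tropical curve of degree $\Delta$. The leg $1$ sits at $h$, the edge
$b$ is mapped to the vector $\ell_bv_b$, the legs $j>l$ have directions
$v_j$, and the legs $i\le l$ are contracted. Thus $\eps_G(h,\ell)$
records the positions of the marked points modulo the $L_i$. An affine
constraint parallel to $\mathbf L$ is a point $A\in\Lambda_\RR$, and
the curves matching it form the polyhedra
\[
\T_G=\big\{(h,\ell)\in N_\RR\times\RR^G_{\ge0}\,\big|\,
\eps_G(h,\ell)=A\big\}.
\]

Let $Q$ be the quotient of $\RR^{\binom J2}$ by the constant vectors.
The maps $\ell\mapsto(\sum_{b\ni i,j}\ell_b)_{ij}$ embed the cones
$\RR^G_{\ge0}$ as a fan in $Q$, cf.\ \cite{GKM}. By the usual
description of ultrametrics, a vector lies in its support if and only
if, for all distinct $i,j,k$, the minimum of the entries $ij$, $jk$,
$ki$ is attained at least twice. So $\T(A)=\bigcup_G\T_G$ is a
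polyhedral complex in $N_\RR\times Q$.

\begin{definition}
The constraint $A$ is \emph{general} if it lies in no proper subspace
of $\Lambda_\RR$ of the form $\eps_G(N_\RR\times\RR^G)$. A tree $G$ is
\emph{admissible} if $\T_G\neq\emptyset$. Its \emph{multiplicity}
$m(G)$ is the order of $\coker\eps_G$.
\end{definition}

\begin{lemma}\label{transversality}
Let $A$ be general and $G$ admissible. Then $m(G)$ is finite, and every
tree containing $G$ is admissible. The polyhedron $\T_G$ has dimension
$r-\ov(G)$. Its faces are the $\T_{G'}$ for the admissible $G'\subset
G$, and the functions $\ell_b$, $b\in G\setminus G'$, are part of an
affine coordinate system on $\T_G$. The set of admissible trees does
not change under small perturbations of $A$.
\end{lemma}
\proof
Take $(h,\ell)\in\T_G$ and let $G'=\{b\,|\,\ell_b>0\}$. Then $A$ lies
in the image of $\eps_{G'}$, so $\eps_{G'}$ is surjective over $\RR$.
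Hence any small change of $A$ and of the $\ell_b$, $b\notin G'$, can be
compensated by a small change of the other coordinates. This gives the
statement on faces and shows that $G$ stays admissible. It also gives
$\dim\T_G=n+|G|-\operatorname{rk}\Lambda=r-\ov(G)$. Inadmissible trees
stay so because polyhedral cones are closed. Finally $G\subset G''$
implies $\T_G\subset\T_{G''}$.
\qed
\medskip

Let $N_0=N\cap\bigcap_iL_i$. A splitting of $N\to N/N_0$ writes
$\shR(P)$ as the product of $\GG(N_0)$ with the corresponding space for
$N/N_0$. The same holds for the complex tropical curves below. We
therefore \emph{assume from now on that $\bigcap_iL_i=0$}. Then no
$\T_G$ contains a line.

Write $\Mb=\Mb_{0,I}$ and $D=\sum_bD_b$ for its boundary. The stratum
$\Mb_G=\bigcap_{b\in G}D_b$ has dimension $\ov(G)$, and we denote its
interior by $\M_G$. It is the product of the spaces $\Mb_{0,|V|}$,
where $V$ runs over the vertices of $G$ and $|V|$ is the valence. Along
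$D_b$ the $z_{ij}$ with $i,j\in b$ vanish to first order relative to
the others. So if $q_b$ are local equations of the $D_b$ near a point
of $\M_G$, then (\ref{ev}) gives
\begin{equation}\label{local ev}
\ev=u\cdot\eps_G\big(t,(q_b)_{b\in G}\big),
\end{equation}
where $u$ is a morphism from a neighborhood of this point in $\Mb$ to
$\GG(\Lambda)$.

\section{Complex tropical curves}\label{sec complex}

Following Viro \cite{Vi}, we say that three non-zero complex numbers
\emph{sum to zero tropically} if the origin lies in the convex hull of
those among them that have the largest absolute value.

\begin{definition}
A \emph{complex tropical curve} of degree $\Delta$ consists of
$t\in\GG(N)$ and of numbers $z_{ij}=-z_{ji}\in\CC^*$ for distinct
$i,j\in J$, taken up to a common factor, such that $z_{ij}$, $z_{jk}$,
$z_{ki}$ sum to zero tropically for all distinct $i,j,k$. For
$P\in\GG(\Lambda)$ let $\T^\CC(P)$ be the space of complex tropical
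curves on which the monomials (\ref{ev}) take the value $P$.
\end{definition}

The name is borrowed from \cite{Mi2}, where plane tropical curves are
equipped with phases. We separate absolute values and arguments as
follows. For a finite set $S$ with $|S|\ge2$ let $K(S)$ be the space of
families $\theta_{ij}=-\theta_{ji}\in S^1$, indexed by distinct $i,j\in
S$, such that
\begin{equation}\label{triple}
\text{no open half-plane bounded by a line through $0$ contains }
\theta_{ij},\theta_{jk},\theta_{ki}
\end{equation}
for distinct $i,j,k$. Equivalently, $0$ lies in their convex hull. For
a tree $G$ put
\[
K_G=\big\{\theta\in K(J)\,\big|\,\theta_{ik}=\theta_{jk}
\text{ whenever } b\in G,\ i,j\in b,\ k\notin b\big\}\big/S^1 .
\]
Formula (\ref{ev}), with $\theta_{ij}$ in place of $z_{ij}$, defines a
map $\ev:K_G\times\Sc(N)\to\Sc(\Lambda)$. Let $\Psi_G$ be its fiber
over $\arg P$. This is a compact set defined by finitely many linear
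equations and inequalities in the angles.

\begin{lemma}\label{polyhedral}
With $A=\val P$ we have $\T^\CC(P)=\bigcup_G\T_G\times\Psi_G$, the
union taken over the admissible trees. In particular, $\T^\CC(P)$ is a
finite polyhedral complex.
\end{lemma}
\proof
In each triple the largest absolute value has to occur at least twice.
So $(\val z_{ij})$ lies in $\RR^G_{>0}\subset Q$ for a unique tree $G$.
If some $b\in G$ contains $i,j$ but not $k$, then
$|z_{ij}|<|z_{jk}|=|z_{ki}|$, and the condition on the arguments is
$\theta_{ik}=\theta_{jk}$. This implies (\ref{triple}). For the
remaining triples the three absolute values agree, and the condition is
(\ref{triple}) itself. The equation $\ev=P$ splits into
$\eps_G(\val t,\ell)=A$ and the equation of $\Psi_G$. Finally, we may
use closed cells because $G'\subset G$ implies
$\Psi_G\subset\Psi_{G'}$.
\qed

\section{Straightening systems of directions}\label{sec straightening}

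Let $\Conf(S)\subset\CC^S$ be the space of tuples of distinct points.
Taking $\theta_{ij}=\arg(z_i-z_j)$ defines a map $\dir:\Conf(S)\to
K(S)$. It is far from surjective, since $K(S)$ has dimension
$\binom{|S|}2$. A point of $K(S)$ is a parameterized version of an
allowable sequence of Goodman and Pollack \cite{GP}. Sinha \cite{Si}
describes the closure of the image of $\dir$ by (\ref{triple}) together
with non-linear conditions on quadruples. We show that the latter can
be dropped without changing the homotopy type. The proof uses the
classical idea of a variation diminishing transform on the circle
\cite{MSW}. For a related straightening theorem see \cite{Do}.

\begin{proposition}\label{straightening}
The map $\dir:\Conf(S)\to K(S)$ is a homotopy equivalence.
\end{proposition}
\proof
Let $\langle\ ,\ \rangle$ be the Euclidean scalar product on $\CC$. For
$\theta\in K(S)$ define step functions on $S^1$ by
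\[
f_i(w)=\sum_{j\neq i}\sgn\langle\theta_{ij},w\rangle,\qquad
f_{ij}=f_i-f_j .
\]
As elements of $L^1(S^1)$ they depend continuously on $\theta$. Suppose
that $w$ is orthogonal to no $\theta_{ij}$. By (\ref{triple}) the
relation $\langle\theta_{ij},w\rangle>0$ has no cycle of length three,
so it is a total order on $S$. Up to a constant, $f_i(w)$ is twice the
rank of $i$ in this order. Hence for almost all $w$
\begin{equation}\label{signs}
\sgn f_{ij}(w)=\sgn\langle\theta_{ij},w\rangle,\qquad
2\le|f_{ij}(w)|\le2|S| .
\end{equation}

For real $\nu\ge1$ and $x\in\RR$ write $x^{[\nu]}=\sgn(x)|x|^\nu$, and
put
\[
g^\nu_{ij}(u)=\int_{S^1}\langle u,w\rangle^{[\nu]}f_{ij}(w)\,dw,
\qquad u\in\CC .
\]
This function is continuous and satisfies
$g_{ij}^\nu(cu)=c^{[\nu]}g_{ij}^\nu(u)$ for real $c$. In particular it
is odd, so it vanishes on some real line through $0$. We claim that
there is only one such line. Otherwise $\theta_{ij}=u_1+u_2$ with
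$g^\nu_{ij}(u_1)=g^\nu_{ij}(u_2)=0$. But $x^{[\nu]}+y^{[\nu]}$ always
has the sign of $x+y$. So by (\ref{signs}) the integrand in
\[
g^\nu_{ij}(u_1)+g^\nu_{ij}(u_2)=\int_{S^1}\big(\langle
u_1,w\rangle^{[\nu]}+\langle u_2,w\rangle^{[\nu]}\big)f_{ij}(w)\,dw
\]
is positive almost everywhere, a contradiction.

There is therefore a unique $\theta^\nu_{ij}\in S^1$ with $\sgn
g^\nu_{ij}(u)=\sgn\langle\theta^\nu_{ij},u\rangle$ for all $u$. It
depends continuously on $(\theta,\nu)$, because for each $u$ the
condition $g^\nu_{ij}(u)>0$ is open. The identities
$g^\nu_{ji}=-g^\nu_{ij}$ and $g^\nu_{ij}+g^\nu_{jk}+g^\nu_{ki}=0$ show
that $\theta^\nu\in K(S)$.

Next let $\nu\to\infty$. Take $u\in S^1$ with
$\langle\theta_{ij},u\rangle\ge\delta>0$. The integrand of
$g^\nu_{ij}(u)$ is non-negative where $|w-u|<\delta$ or $|w+u|<\delta$,
and it is at least $2(1-\delta^2/8)^\nu$ where $|w-u|<\delta/2$. Off
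the first two arcs its absolute value is at most
$2|S|(1-\delta^2/2)^\nu$. So $g^\nu_{ij}(u)>0$ as soon as $\nu$ exceeds
a bound depending only on $\delta$ and $|S|$. It follows that
$\theta^\nu\to\theta$ uniformly on $K(S)$.

At the other end, $g^1_{ij}(u)=\langle u,\psi_i-\psi_j\rangle$ with
\[
\psi_i(\theta)=\int_{S^1}w\,f_i(w)\,dw=4\sum_{j\neq i}\theta_{ij}.
\]
By (\ref{signs}) we have $\langle\theta_{ij},\psi_i-\psi_j\rangle
=g^1_{ij}(\theta_{ij})>0$. So $\psi$ maps $K(S)$ to $\Conf(S)$, and
$\theta^\nu$, $1\le\nu\le\infty$, is a homotopy from $\dir\circ\psi$ to
the identity. The same inequality shows that for $z\in\Conf(S)$ the
segment from $z$ to $\psi(\dir z)$ lies in $\Conf(S)$. Hence
$\psi\circ\dir$ is homotopic to the identity as well.
\qed
\medskip

Let $\Mt\to\Mb$ be the real oriented blow-up along $D$, in which each
local equation $q_b$ is replaced by polar coordinates. It is a compact
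semi-algebraic manifold with corners with interior $\M_{0,I}$. Let
$\Mt_G$ be the preimage of $\Mb_G$. The arguments of the ratios
$z_{ij}/z_{i'j'}$ extend continuously to $\Mt$, and $z_{ik}/z_{jk}=1$
on $D_b$ for $i,j\in b$, $k\notin b$. So we obtain maps
$\dir:\Mt_G\to K_G$, compatible with the inclusions for varying $G$.

\begin{definition}\label{def Phi}
Let $P\in\GG(\Lambda)$ with $A=\val P$ general. Put
\[
\Phi_G=\big\{(\xi,\tau)\in\Mt_G\times\Sc(N)\,\big|\,
\ev(\dir\xi,\tau)=\arg P\big\},
\]
and let $\Phi(P)\subset\Mt\times\Sc(N)$ be the union of the $\Phi_G$
over all admissible $G$.
\end{definition}

All spaces and inclusions below are semi-algebraic. So they can be
triangulated, and weak equivalences between them are homotopy
equivalences.

\begin{lemma}\label{fiberwise}
For admissible $G$ the map $\Phi_G\to\Psi_G$ induced by $\dir$ is a
homotopy equivalence.
\end{lemma}
\proof
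The torus $(S^1)^G$ acts freely on $\Mt_G$ by rotating the normal
directions of the $D_b$, $b\in G$. The quotient is the product of the
real blow-ups of the spaces $\Mb_{0,|V|}$. The torus also acts on
$K_G$, the factor $b$ multiplying the $\theta_{ij}$ with $i,j\in b$.
The map $\dir$ is equivariant.

For a vertex $V$ let $J_V$ be the set of edges and legs leaving $V$
away from the leg $1$. Suppose that the paths from $1$ to $i$ and to
$j$ part at $V$. The equations of $K_G$ say that $\theta_{ij}$ depends
only on the two elements of $J_V$ along which these paths continue.
Hence
\[
K_G=\Big(\prod_VK(J_V)\Big)\Big/S^1,
\]
and $(S^1)^G$ acts freely with quotient $\prod_V(K(J_V)/S^1)$. On the
quotients $\dir$ is the product of the corresponding maps for the
vertices. These are homotopy equivalences by
Proposition~\ref{straightening}, since $\M_{0,|V|}$ is the quotient of
$\Conf(J_V)$ by the free action of $\CC\rtimes\CC^*$. So
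$\dir:\Mt_G\to K_G$ is a homotopy equivalence.

The evaluation maps from $\Mt_G\times\Sc(N)$ and $K_G\times\Sc(N)$ to
$\Sc(\Lambda)$ are equivariant with respect to
$\eps_G:\Sc(N)\times(S^1)^G\to\Sc(\Lambda)$. This homomorphism is
surjective by Lemma~\ref{transversality}, so both maps are fiber
bundles. A map of bundles over the same base that is a homotopy
equivalence on total spaces is one on fibers.
\qed

\begin{proposition}\label{Phi vs tropical}
If $\val P$ is general, then $\Phi(P)$ is homotopy equivalent to
$\T^\CC(P)$.
\end{proposition}
\proof
Put $\Xi=\bigcup_G\T_G\times\Phi_G\subset\T(A)\times\Phi(P)$. Add the
pieces in the order of increasing $|G|$. Then $\T_G\times\Phi_G$ is
attached along $\partial\T_G\times\Phi_G$. By Lemma~\ref{polyhedral}
the space $\T^\CC(P)$ is built in the same way from the
$\T_G\times\Psi_G$. Lemma~\ref{fiberwise} and the gluing lemma for
homotopy equivalences show by induction that $\Xi\to\T^\CC(P)$ is a
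homotopy equivalence.

Now add the pieces in the order of decreasing $|G|$. The intersection
$\Phi_G\cap\Phi_{G'}$ is $\Phi_{G\cup G'}$ if $G\cup G'$ is a tree and
is empty otherwise. So in $\Phi(P)$ the piece $\Phi_G$ is attached
along $\Phi_{>G}=\bigcup_{G'\supsetneq G}\Phi_{G'}$. In $\Xi$ the piece
$\T_G\times\Phi_G$ is attached along $\T_G\times\Phi_{>G}$. As $\T_G$
is convex and non-empty, the gluing lemma shows that the projection
$\Xi\to\Phi(P)$ is a homotopy equivalence too.
\qed

\section{Degeneration of the moduli space}\label{sec degeneration}

Let $A$ be general. Passing to a multiple of a nearby rational point
does not change the admissible trees. In this section and the next we
assume accordingly that
\begin{equation}\label{divisible}
A\in\Lambda,\qquad A\in\eps_G(N\times\ZZ^G)\text{ for every admissible }G.
\end{equation}
Then all vertices of the $\T_G$ are integral. We also fix any point
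$P'\in\GG(\Lambda)$. The aim is to compactify the family of varieties
$\shR(P's^A)$, $s\in\CC^*$, and to extend it over $s=0$.

\begin{construction}\label{family}
For any tree $G$ consider the strongly convex cone
\[
C_G=\big\{(h,\ell,c)\in N_\RR\times\RR_{\ge0}^G\times\RR_{\ge0}
\,\big|\,\eps_G(h,\ell)=cA\big\},
\]
and let $S_G\subset M\times\ZZ^G\times\ZZ$ be the monoid of integral
points of its dual. A point of $\M_G$ has an affine neighborhood
$U\subset\Mb$ meeting only the $D_b$ with $b\in G$, on which these
divisors have equations $q_b$ defining a smooth map $U\to\Aff^G$. Put
\[
W_U=U\times_{\Aff^G}\Spec\CC[S_G],
\]
and identify $(m,a,c)\in S_G$ with the function $\chi^m(t)q^as^c$. If
$G'\subset G$ then $C_{G'}$ is the face of $C_G$ on which the other
$\ell_b$ vanish. So the $W_U$ glue to a variety $W$ that is affine over
$\Mb$. It is a toroidal embedding of $\M_{0,I}\times\GG(N)\times\CC^*$,
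and it carries the associated log structure.

For $\mu\in\Lambda^\vee_\QQ$ the linear form
\[
\iota(\mu)=\big(\mu\circ\eps_G,\,-\langle\mu,A\rangle\big)
\]
vanishes on $C_G$. By (\ref{local ev}) the map $\ev\cdot s^{-A}$
therefore extends to a morphism $\beta:W\to\GG(\Lambda)$. Define
$\shX=\beta^{-1}(P')$, with the log structure induced from $W$. Its
fibers under $s:\shX\to\Aff^1$ are denoted $X_s$. The line $\Aff^1$ is
given the log structure of its origin.
\end{construction}

\begin{proposition}\label{log smooth}
The morphism $\shX\to\Aff^1$ is proper. Over a neighborhood of $0$ it
is log smooth and exact. For $s\neq0$ the locus in $X_s$ where the log
structure is trivial is $\shR(P's^A)$.
\end{proposition}
\proof
We show that $(\beta,s):W\to\GG(\Lambda)\times\Aff^1$ is proper. It is
separated and of finite type, so the valuative criterion may be tested
on points of the dense open set $\M_{0,I}\times\GG(N)\times\CC^*$ with
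values in a discretely valued field. Such a point extends to $\Mb$, say
with center in $\M_G$. If $\beta$ and $s$ extend as well, then by
(\ref{local ev}) the valuations of $t$, the $q_b$ and $s$ form a point
of $C_G$. So the point extends to $W_U$.

If $G$ is not admissible then $c=0$ on $C_G$. Hence $s$ is invertible
on $W_U$, and $X_0$ has no point over $\M_G$. Let $G$ be admissible.
Then $\eps_G:\GG(N)\times(\CC^*)^G\to\GG(\Lambda)$ is surjective. After
shrinking $U$ in the analytic topology we can lift the map $u$ of
(\ref{local ev}) along $\eps_G$ and absorb it into $t$ and the $q_b$.
Then $\shX$ is given over $U$ by
\begin{equation}\label{local model}
U\times_{\Aff^G}\Spec R_G,\qquad
R_G=\CC[S_G]\big/\big(\chi^{\iota(\mu)}-\chi^\mu(P')\,\big|\,
\mu\in\Lambda^\vee\big).
\end{equation}
By Lemma~\ref{transversality} the map $\iota$ is injective, and its
image consists of all rational linear forms vanishing on $C_G$. By
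(\ref{divisible}), $\iota(\mu)$ is integral if and only if
$\mu\circ\eps_G$ is. So $\iota(\Lambda^\vee)$ has index $m(G)$ in the
group of units of $S_G$. Consequently $\Spec R_G$ is a disjoint union
of $m(G)$ copies of the affine toric variety defined by $C_G$ in its
linear span. On each copy $s$ is a non-zero multiple of a
non-invertible monomial. Such a morphism to $\Aff^1$ is log smooth and
exact. By properness these properties hold over a neighborhood of $0$.
The last assertion is clear from the construction.
\qed
\medskip

To compare the fibers we use the space $X^{\log}$ of Kato and Nakayama
\cite{KN}. Its points are the points $x\in X$ together with a
homomorphism from the group of the log structure at $x$ to $S^1$ that
equals $\arg$ on invertible functions. For example $\Mb^{\log}=\Mt$. If
$X$ is log smooth over $\CC$, then $X^{\log}$ is a topological manifold
with boundary whose interior is the locus of trivial log structure. We
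need the following two results.

\begin{theorem}\label{cited}
Let $f:X\to B$ be a proper, log smooth and exact morphism of fine
saturated log schemes over $\CC$, where $B$ is a smooth curve with the
log structure of a point on it.
\begin{enumerate}
\item[(i)] {\rm(\cite{NO}, Theorem~5.1)} The map $X^{\log}\to B^{\log}$
is a topological fiber bundle.
\item[(ii)] {\rm(\cite{IKN}, Corollary~7.2)} For the sheaves of
relative log differentials, all $R^qf_*\Omega^p_{X/B}$ are locally
free.
\end{enumerate}
\end{theorem}

\section{The central fiber}\label{sec central}

Let $\pi:X_0\to\Mb$ be the projection. It is proper and affine, hence
finite. Its image is the union $Y$ of the strata $\Mb_G$ with $G$
admissible.

\begin{proposition}\label{KN fiber}
Let $P\in\GG(\Lambda)$ satisfy $\arg P=\arg P'$, and suppose that $\val
P$ is general with the same admissible trees as $A$. Then the subspace
of $X_0^{\log}$ on which $\arg s=1$ is homeomorphic to $\Phi(P)$.
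\end{proposition}
\proof
The morphism $\pi$ and the argument of $t$ define a continuous map from
this subspace to $\Mt\times\Sc(N)$. Both spaces are compact Hausdorff.
So it suffices to show that the map is a bijection onto $\Phi(P)$ over
each point of each $\M_G$. For inadmissible $G$ both sides are empty.

For admissible $G$ use (\ref{local model}). Every proper face of $C_G$
lies in one of the hyperplanes $\ell_b=0$ or $c=0$. Hence the common
zeros of $s$ and the $q_b$ in $\Spec R_G$ are the $m(G)$ torus fixed
points. They correspond to the homomorphisms $S_G^\times\to\CC^*$ with
$\iota(\mu)\mapsto\chi^\mu(P')$ for $\mu\in\Lambda^\vee$. Such a
homomorphism is determined by its argument, as its absolute value is
prescribed on a subgroup of finite index. So the points of $X_0^{\log}$
over our point correspond to the homomorphisms
$M\times\ZZ^G\times\ZZ\to S^1$ with $\iota(\mu)\mapsto\arg\chi^\mu(P')$.
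Those with $\arg s=1$ are the tuples $(\arg t,\arg q_b)$ in
$\Sc(N)\times(S^1)^G$ that $\eps_G$ maps to $\arg P$. This is the fiber
of $\Phi(P)$.
\qed
\medskip

We turn to the structure sheaf. Let $\rho\in\Hom(\Lambda,\QQ/\ZZ)$.
Choose a lift $\mu\in\Lambda^\vee_\QQ$ and put
$\alpha_b=\langle\mu,\lambda_b\rangle$.

\begin{definition}
A tree $G$ is \emph{$\rho$-trivial} if $\rho\circ\eps_G=0$. Let
$Y^\rho\subset\Mb$ be the reduced union of the $\Mb_G$ for all
admissible $\rho$-trivial $G$, and let
\[
\shL_\rho=\shO_{\Mb}\Big(\sum_b\lfloor\alpha_b\rfloor D_b\Big).
\]
\end{definition}

For integral $\mu$ the divisor $\sum\alpha_bD_b$ is principal by
(\ref{local ev}). So $\shL_\rho$ depends only on $\rho$ up to
isomorphism, and its class in the torsion-free group
$\operatorname{Pic}\Mb$ is $-\sum\{\alpha_b\}D_b$. An admissible tree
$G$ is $\rho$-trivial for exactly $m(G)$ characters $\rho$. In
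particular only finitely many $Y^\rho$ are non-empty. Note that
$Y^0=Y$.

The next result extends the eigensheaf decomposition of an abelian
cover (\cite{EV}, \S3) to $\pi$, whose degree differs from one
component of $Y$ to another.

\begin{proposition}\label{decomposition}
$\displaystyle\pi_*\shO_{X_0}\simeq\bigoplus_\rho\shL_\rho|_{Y^\rho}$.
\end{proposition}
\proof
Suppose $Y^\rho\neq\emptyset$. Then the pull-back $\mu_N$ of $\mu$ to
$N$ is integral, and $\langle\mu,A\rangle\in\ZZ$ by (\ref{divisible}).
View the sections of $\shL_\rho$ as rational functions on $\Mb$ and
multiply them by $\chi^{-\mu_N}(t)\,s^{\langle\mu,A\rangle}$. Near a
point of $\M_G$ the generator $\prod_{b\in G}
q_b^{-\lfloor\alpha_b\rfloor}$ goes to the monomial $\gamma_\rho$ with
exponent
\[
\sum_{b\in G}\{\alpha_b\}\ell_b-\iota(\mu).
\]
This form is non-negative on $C_G$. So we have defined a global
homomorphism $\bigoplus_\rho\shL_\rho\to\pi_*\shO_{X_0}$, the sum taken
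over the $\rho$ with $Y^\rho\neq\emptyset$. We check in the local model
(\ref{local model}) that it induces the asserted isomorphism. The
change of coordinates made there only multiplies each $\gamma_\rho$ by
a unit on $U$.

The ring $R_G$ has a basis of monomials indexed by
$S_G/\iota(\Lambda^\vee)$. An element of $S_G$ defines a non-negative
affine function on $\T_G$. Its minimum is an integer because the
vertices are integral, and the monomial is divisible by $s$ if and only
if the minimum is positive. So the classes with minimum zero give a
basis $\mathcal B$ of $R_G/(s)$.

For $a\in\NN^G$ the monomial $q^a\gamma_\rho$ defines the function
$\sum_b(a_b+\{\alpha_b\})\ell_b$ on $\T_G$. Its minimum is zero if and
only if the tree
\begin{equation}\label{G_a}
G_{\rho,a}=\{b\in G\,|\,a_b=0,\ \alpha_b\in\ZZ\}
\end{equation}
is admissible. This holds if and only if $q^a$ is non-zero on some
$\Mb_{G'}$ with $G'\subset G$ admissible and $\rho$-trivial, that is,
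if and only if $q^a$ does not lie in the monomial ideal of $Y^\rho$. It
remains to show that every element of $\mathcal B$ is a multiple of
$q^a\gamma_\rho$ by a scalar for exactly one pair $(\rho,a)$.

Let $w\in S_G$ have minimum zero, attained exactly on the face
$\T_{G'}$. By Lemma~\ref{transversality} its restriction to $\T_G$
equals $\sum_bc_b\ell_b$, with $c_b=0$ for $b\in G'$ and with positive
rational $c_b$ for $b\notin G'$. This is the only expression with
$c_b\ge0$ for which $\{b\,|\,c_b=0\}$ is admissible. Indeed, that tree
has to be $G'$, and the remaining $\ell_b$ are linearly independent on
$\T_G$. Hence
\[
w=\sum_bc_b\ell_b-\iota(\mu')
\]
for a unique $\mu'\in\Lambda_\QQ^\vee$. The class $\rho$ of $\mu'$
depends only on $w$ modulo $\iota(\Lambda^\vee)$. Since $w$ is
integral, $\rho$ vanishes on $N$ and $c_b\equiv\alpha_b$ modulo $\ZZ$
for all $b\in G$. So $G'$ is $\rho$-trivial, $Y^\rho\neq\emptyset$, and
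$a_b=c_b-\{\alpha_b\}$ lies in $\NN$. This gives the unique pair
$(\rho,a)$.
\qed
\medskip

Define a sheaf on $\Mb$ by
\[
\shE=\coker\Big(\Lambda^\vee\otimes\shO_{\Mb}\longrightarrow
(M\otimes\shO_{\Mb})\oplus\Omega^1_{\Mb}(\log D)\Big),\qquad
\mu\longmapsto\dlog\ev^*\chi^\mu,
\]
where $m\in M$ stands for $\dlog\chi^m(t)$. Let $G$ be admissible.
Composing this map with the residues along the $D_b$, $b\in G$, gives
on $\Mb_G$ the transpose of $\eps_G$, which is injective. So $\shE$ is
locally free of rank $r$ near $Y$. Writing $\Omega^p_G$ for the
$p$-forms on $\Mb_G$ with log poles along the boundary, we obtain an
exact sequence
\begin{equation}\label{E on stratum}
0\longrightarrow\Omega^1_G\longrightarrow\shE|_{\Mb_G}\longrightarrow
(\ker\eps_G)^\vee\otimes\shO_{\Mb_G}\longrightarrow0 .
\end{equation}
The log differentials of $W$ over $\Aff^1$ are the pull-back of
$(M\otimes\shO)\oplus\Omega^1_{\Mb}(\log D)$, and $\shX$ is cut out by
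$\ev=P's^A$. Hence
\begin{equation}\label{differentials}
\Omega^1_{\shX/\Aff^1}\big|_{X_0}=\pi^*\shE .
\end{equation}

\begin{lemma}\label{resolution}
There is an exact sequence $0\to\shO_{Y^\rho}\to\mathcal C^0\to\mathcal
C^1\to\cdots$, where $\mathcal C^q$ is the sum of the $\shO_{\Mb_G}$
over all admissible $\rho$-trivial $G$ for which $\T_G$ is bounded of
dimension $q$.
\end{lemma}
\proof
Orient the cells, and take as differentials the restriction maps with
the incidence signs. We may assume $Y^\rho\neq\emptyset$. Near a point
of $\M_G$ the complex is the flat pull-back of a complex on $\Aff^G$
graded by the monomials $q^a$. The part of degree $a$ is zero if the
tree (\ref{G_a}) is not admissible. Otherwise it is the augmented
cochain complex of the bounded faces of $\T_{G_{\rho,a}}$. The bounded
faces of a non-empty polyhedron without lines form a contractible
complex, so this part is exact.
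\qed
\medskip

For $\rho=0$ this resolution leads to the tropical cohomology of
\cite{IKMZ}. The lattice $\ker\eps_{G}$ spans the tangent space of
$\T_{G}$. Let $F^p(G)$ be the dual of
\[
\sum_{G'\supset G}\ext^p(\ker\eps_{G'})_\CC\subset
\ext^p(N_\CC\times Q_\CC).
\]
Then $H^{p,q}_{\rm trop}(\T(A))$ is the $q$-th cohomology of the
cellular cochain complex of the bounded cells with coefficients $F^p$.

\begin{proposition}\label{untwisted}
$H^q(Y,\ext^p\shE)\simeq H^{p,q}_{\rm trop}(\T(A))$.
\end{proposition}
\proof
By Lemma~\ref{resolution} it suffices to show that $\ext^p\shE$ has no
higher cohomology on $\Mb_G$, and that its space of sections is
$F^p(G)$, compatibly with restriction.

The dual of $N_\CC\times Q_\CC$ is spanned by the forms $\dlog$ of
monomials in $t$ and the ratios of the $z_{ij}$. It therefore maps to
the sections of $\shE$. These sections lift all constant sections of
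the last term of (\ref{E on stratum}), so this sequence splits. They
also include the logarithmic derivatives of all cross-ratios on the
factors of $\Mb_G$.

Now $\M_G$ is the complement of a hyperplane arrangement. Hence
$H^q(\Mb_G,\Omega^p_G)=0$ for $q>0$, and the algebra of global log
forms is generated by the logarithmic derivatives of units
(Brieskorn; see \cite{ESV}). This gives the vanishing, and it shows
that
\[
\ext^p(N_\CC\times Q_\CC)^\vee\longrightarrow H^0(\Mb_G,\ext^p\shE)
\]
is surjective. The strata of $\Mb_G$ carry no regular forms of positive
degree. So a non-zero log form has a non-zero constant iterated residue
along some stratum, and it does not vanish at the zero-dimensional
strata inside that one. By the splitting, a section of $\ext^p\shE$ is
therefore zero if it vanishes at the points $\Mb_{G'}$ for all
trivalent $G'\supset G$. The fiber at such a point is
$\ext^p(\ker\eps_{G'})_\CC^\vee$. Thus the surjection above identifies
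the space of sections with $F^p(G)$.
\qed

\section{The Main Theorem}\label{sec main}

Fix a degree $\Delta$ and subspaces $\mathbf L=(L_1,\dots,L_l)$, with
no condition on their codimensions. As explained in Section~\ref{sec
curves}, we have split off a torus factor so that $\bigcap L_i=0$.
Recall that $\shR_{\Delta,\mathbf L}$ is the space of rational curves
of degree $\Delta$ whose marked points lie on general orbits of the
corresponding subtori.

\begin{theorem}\label{main theorem}
Let $P\in\GG(\Lambda)$ be any point such that $A=\val P$ is general.
\smallskip

\noindent
{\rm 1)}\ \ There is a homotopy equivalence
\begin{center}\fbox{
$\displaystyle\shR_{\Delta,\mathbf L}\simeq\T^\CC(P).$}
\end{center}
Moreover, $\Phi(P)$ is a compact topological manifold with boundary
whose interior is homeomorphic to $\shR_{\Delta,\mathbf L}$.
\smallskip

\noindent
{\rm 2)}\ \ For all $p$ and $q$,
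\begin{center}\fbox{
$\displaystyle h^{p,q}(\shR_{\Delta,\mathbf L})=
\dim H^{p,q}_{\rm trop}(\T(A))+\sum_{\rho\neq0}\dim
H^q\big(Y^\rho,\ext^p\shE\otimes\shL_\rho\big).$}
\end{center}
\end{theorem}

\begin{corollary}
For general $\val P$ the homotopy type of $\T^\CC(P)$ depends only on
$\Delta$ and $\mathbf L$.
\end{corollary}

\begin{remark}
For $r=0$ both parts say that $\shR_{\Delta,\mathbf L}$ has
$\sum_Gm(G)$ points, the sum running over the admissible trees. Let us
check that this is Theorem~8.3 of \cite{NS}, whose notation we use.
Assume $e\ge3$ and $v_j\neq0$, and take $A$ general in the sense of
\cite{NS} as well.

An admissible $G$ is trivalent and $\eps_G$ is injective, so no $v_b$
vanishes. Deleting the contracted legs gives a marked tropical curve
$(\Gamma,\mathbf E,h)$. As integral coordinates on $N\times\ZZ^G$ take
the position of one vertex of $\Gamma$, the total length of each
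bounded edge of $\Gamma$, and the distance of the $i$-th marked point
from $\partial^-E_i$. The last coordinate enters only the $i$-th
summand of $\Lambda$, through a vector of divisibility
$w(E_i)\delta_i$. Pass to the quotient by the saturations of these
vectors, and divide the column of each bounded edge $E$ by $w(E)$. What
remains is the lattice map defining $\mathfrak D$, restricted to the
kernel of its surjective first component
$\operatorname{Map}(\Gamma^{[0]},N)\to\prod_EN/\ZZ u_{(\partial^-E,E)}$.
Hence
\[
m(G)=w(\Gamma)\cdot\mathfrak D\cdot\prod_iw(E_i)\delta_i
=w(\Gamma,\mathbf E)\cdot\tilde{\mathfrak D}.
\]
The reducible stable maps allowed in \cite{NS} move in families of
smaller dimension and miss general constraints. Permutations of equal
vectors $v_j$ act freely on the solutions on both sides. So forgetting
the numbering of the ends divides both counts by the same number.
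\qed
\end{remark}

\noindent
\emph{Proof of the theorem.}
{\sl 1) Choice of the degeneration.} By Lemma~\ref{transversality}
there is a general $A'$ that satisfies (\ref{divisible}) and has the
same admissible trees as $A$. The spaces $Y^\rho$, the boundedness of
the cells and the groups $H^{p,q}_{\rm trop}$ are the same for $A$ and
$A'$. The points with argument $\arg P$ are Zariski dense in
$\GG(\Lambda)$. So one of them, say $P'$, has a general fiber. Apply
Construction~\ref{family} to $A'$ and $P'$. For small $s\neq0$ the
variety $\shR(P's^{A'})$ is again a general fiber. By
Proposition~\ref{log smooth} it has the log smooth compactification
$X_s$, and Theorem~\ref{cited} applies over a neighborhood of
$0$.\\[1ex]
{\sl 2) Topology.} The space $X_s^{\log}$ is a compact manifold with
boundary with interior $\shR_{\Delta,\mathbf L}$. By
Theorem~\ref{cited},(i) it is homeomorphic to the part of $X_0^{\log}$
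where $\arg s=1$. This is $\Phi(P)$ by Proposition~\ref{KN fiber}. A
manifold with boundary is homotopy equivalent to its interior, so
Proposition~\ref{Phi vs tropical} completes the proof of the first
part.\\[1ex]
{\sl 3) Hodge numbers.} Let $\Omega^p$ be the sheaf of relative log
$p$-forms of $\shX\to\Aff^1$. For small $s\neq0$,
\[
h^{p,q}(\shR_{\Delta,\mathbf L})=\dim H^q(X_s,\Omega^p).
\]
For a normal crossing compactification this is Deligne's theorem
(\cite{De}, 3.2.13). A toroidal resolution of $X_s$ does not change the
right-hand side, because log forms pull back isomorphically and toric
singularities are rational. The sheaf $\Omega^p$ is flat over the base
and by Theorem~\ref{cited},(ii) all its higher direct images are
locally free. So they commute with base change, and we may replace
$X_s$ by $X_0$. Since $\pi$ is finite, (\ref{differentials}) and
Proposition~\ref{decomposition} give
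\[
H^q(X_0,\Omega^p)=H^q\big(\Mb,\ext^p\shE\otimes\pi_*\shO_{X_0}\big)
=\bigoplus_\rho H^q\big(Y^\rho,\ext^p\shE\otimes\shL_\rho\big).
\]
Proposition~\ref{untwisted} identifies the summand for $\rho=0$.
\qed
\medskip

Alternating sums of Hodge numbers are given by a weighted count of
types of tropical curves. For a line bundle $\shL$ on $\Mb_{0,c}$ put
\[
\omega(\shL)=\sum_p\chi\big(\Mb_{0,c},\Omega^p(\log)\otimes\shL\big)
\,y^p\in\ZZ[y].
\]
Let $D'=\Mb_{0,c'}\times\Mb_{0,c''}$ be a boundary divisor and write
$\shL|_{D'}=\shL'\boxtimes\shL''$. Then
\begin{equation}\label{recursion}
\omega(\shO)=\prod_{j=2}^{c-2}(1+jy),\qquad
\omega(\shL)-\omega(\shL(-D'))=(1+y)\,\omega(\shL')\,\omega(\shL'').
\end{equation}
The first polynomial is the Poincar\'e polynomial of $\M_{0,c}$, and
the second rule comes from the residue sequence along $D'$. Boundary
divisors generate the Picard group, and their restrictions are given by
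Keel's relations \cite{Ke}. So (\ref{recursion}) computes $\omega$
combinatorially.

Let $G$ be $\rho$-trivial. Then $\shL_\rho$ restricts on $\Mb_G$ to the
exterior product of line bundles $\shL_{\rho,V}$ on the $\Mb_{0,|V|}$.
The class of $\shL_{\rho,V}$ is $-\sum\{\alpha_b\}D_b$, with $b$
running over the edges that can be inserted at $V$.

\begin{corollary}\label{chi y}
For general $A$,
\[
\sum_{p,q}(-1)^qh^{p,q}(\shR_{\Delta,\mathbf L})\,y^p=
\sum_{\T_G\text{ \rm bounded}}(-1-y)^{\dim\T_G}
\sum_{\rho\circ\eps_G=0}\ \prod_V\omega(\shL_{\rho,V}),
\]
where $G$ runs over admissible trees. In particular, the topological
Euler characteristic is
\[
\chi(\shR_{\Delta,\mathbf L})=(-1)^r\sum_{\dim\T_G=0}m(G)
\prod_V\big(|V|-3\big)!\,.
\]
\end{corollary}
\proof
By the theorem the left-hand side of the first formula is
$\sum_{\rho,p}\chi(Y^\rho,\ext^p\shE\otimes\shL_\rho)y^p$. Apply
Lemma~\ref{resolution}, the sequence (\ref{E on stratum}) and the
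K\"unneth formula. At $y=-1$ only the vertices of $\T(A)$ contribute,
and by (\ref{recursion}) every line bundle on $\Mb_{0,c}$ has
$\omega(\shL)=(-1)^{c-3}(c-3)!$ there.
\qed

\begin{remark}
1)\ \ The homotopy equivalence in the theorem cannot be improved to a
homeomorphism. If $r=2$ and some admissible tree has a five-valent
vertex, then $\T^\CC(P)$ has dimension $5$.\\
2)\ \ The proofs use only that $\ev$ is monomial in $t$ and the ratios
of the $z_{ij}$. So they also cover the conditions on the toric
boundary and on cross-ratios considered in \cite{Ty}.\\
3)\ \ The theorem makes the number of components, the fundamental
groups and the integral cohomology ring combinatorial. We do not have a
closed formula for the individual terms with $\rho\neq0$ in its second
part. Example~\ref{ex covers} shows that these include the Hodge
numbers of many rank one local systems on $\M_{0,I}$.
\end{remark}

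\section{Examples}

\begin{example}\label{ex curves}
\emph{One-parameter families.}\ \ For $r=1$ the complex $\T(A)$ is a
trivalent graph. A vertex of it is a tree $G$ with one four-valent
vertex, and the three adjacent edges are the resolutions $G\cup\{b\}$.
For a character $\rho$ of $\coker\eps_G$ let $\kappa\in\{0,1,2\}$ be
the sum of the three numbers $\{\alpha_b\}$. The line bundle at the
four-valent vertex is $\shO_{\PP^1}(-\kappa)$, with
$\omega=(1-\kappa)+(2-\kappa)y$. Pairing $\rho$ with $-\rho$ gives
\[
\sum_\rho\{\alpha_b\}=\tfrac12\big(m(G)-m(G\cup\{b\})\big).
\]
Put $y=0$ in Corollary~\ref{chi y}. The bounded edges cancel, and the
smooth compactification $\overline\shR$ of $\shR_{\Delta,\mathbf L}$
satisfies
\[
2\chi(\shO_{\overline\shR})=\sum_{\text{rays}}m(G)
-\sum_{\text{vertices}}m(G).
\]
\end{example}

\begin{example}\label{ex lines}
\emph{Lines through a point, marked on two monomial curves.}\ \ Let
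$n=2$, $l=3$ and $\Delta=((1,0),(0,1),(-1,-1))$. Let $a\ge2$ and
$d=a+1$. Take $L_1=0$, and let $L_2$, $L_3$ be the kernels of the
linear forms $(a,1)$ and $(1,a)$. Then $r=1$. Choose $A=(0,A_2,A_3)$
with $0<A_2<A_3<aA_2$. A vertex of $\T(A)$ is a tropical line on which
either a marked point lies at the vertex or two marked points coincide.
There are eight of them.
\begin{center}
\begin{tabular}{|l|l|}
\hline
position of the marked points & multiplicities\\ \hline
point $1$ at the vertex & $a^2,\ a,\ a,\ 1$\\
point $2$ at the vertex & $ad,\ d$\\
point $3$ at the vertex & $d^2$\\
points $2$ and $3$ coincide & $a^2-1$\\ \hline
\end{tabular}
\end{center}
Seven bounded edges join them to a tree. Of the ten rays, four have
multiplicity $a$, four have multiplicity $1$, and the last two have
multiplicities $d^2$ and $a^2-1$. By Example~\ref{ex curves},
\[
2\chi(\shO_{\overline\shR})=(4d+d^2+a^2-1)-(3d^2+a^2-1)=2-2a^2 .
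\]

This can be confirmed directly. The closures of the orbits $Z_2$ and
$Z_3$ are rational plane curves of degree $d$. Projection from the
point $Z_1$ makes their normalizations covers of $\PP^1$ with disjoint
branch loci. The fiber product is $\overline\shR$. It is a smooth curve
of bidegree $(d,d)$ in $\PP^1\times\PP^1$ and has genus $a^2$.

Since $\T(A)$ is a tree, $H^{0,1}_{\rm trop}=0$, and the whole genus
comes from the characters $\rho\neq0$. For instance, at the vertex of
multiplicity $a^2$ the cokernel is $(\ZZ/a)^2$, and the three
resolutions have the classes $(1,1)$, $(-1,0)$, $(0,-1)$. There are
$(a-1)(a-2)/2$ characters with $\kappa=2$, and each contributes $1$ to
$h^{0,1}$. They account for the genus of a Fermat curve of degree $a$
in the central fiber.
\end{example}

\begin{example}\label{ex covers}
\emph{Transverse subtori.}\ \ Suppose that the codimensions of the
$L_i$ add up to $n$, so that $N$ has finite index in $\Lambda$. Then
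every tree is admissible, and $\T(A)$ is a copy of the fan of all
trees, whatever $\Delta$ and $\mathbf L$ are. On the algebraic side,
$\shR_{\Delta,\mathbf L}$ is an unramified cover of $\M_{0,I}$ with
group $\Lambda/N$ and monodromy $\pm\lambda_b$ around $D_b$. The space
$\T^\CC(P)$ is the corresponding cover of the polyhedral model of
$\M_{0,I}$. We have $\shE=\Omega^1_{\Mb}(\log D)$, and $Y^\rho$ is
$\Mb$ if $\rho$ vanishes on $N$ and is empty otherwise. In this case
the second part of Theorem~\ref{main theorem} reduces to the formula
for the Hodge numbers of an abelian cover in \cite{EV}.
\end{example}

\begin{thebibliography}{IKMZ}

\bibitem[CK]{CK} A.~Cela, S.~Koyama: \emph{Genus one correspondence
between tropical and algebraic curves}, arXiv:2607.06426.

\bibitem[De]{De} P.~Deligne: \emph{Th\'eorie de Hodge II}, Publ.\
Math.\ IH\'ES \textbf{40} (1971).

\bibitem[Do]{Do} M.~G.~Dobbins: \emph{Grassmannians and pseudosphere
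arrangements}, J.\ \'Ec.\ polytech.\ Math.\ \textbf{8} (2021).

\bibitem[ESV]{ESV} H.~Esnault, V.~Schechtman, E.~Viehweg:
\emph{Cohomology of local systems on the complement of hyperplanes},
Invent.\ Math.\ \textbf{109} (1992).

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg: \emph{Lectures on vanishing
theorems}, Birkh\"auser 1992.

\bibitem[GKM]{GKM} A.~Gathmann, M.~Kerber, H.~Markwig: \emph{Tropical
fans and the moduli spaces of tropical curves}, Compos.\ Math.\
\textbf{145} (2009).

\bibitem[GP]{GP} J.~Goodman, R.~Pollack: \emph{On the combinatorial
classification of nondegenerate configurations in the plane}, J.\
Combin.\ Theory Ser.~A \textbf{29} (1980).

\bibitem[Gr1]{Gr1} A.~Gross: \emph{Correspondence theorems via
tropicalizations of moduli spaces}, Commun.\ Contemp.\ Math.\
\textbf{18} (2016).

\bibitem[Gr2]{Gr2} A.~Gross: \emph{Refined tropicalizations for sch\"on
subvarieties of tori}, preprint 2017.

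\bibitem[HK]{HK} D.~Helm, E.~Katz: \emph{Monodromy filtrations and the
topology of tropical varieties}, Canad.\ J.\ Math.\ \textbf{64} (2012).

\bibitem[IKN]{IKN} L.~Illusie, K.~Kato, C.~Nakayama:
\emph{Quasi-unipotent logarithmic Riemann--Hilbert correspondences},
J.\ Math.\ Sci.\ Univ.\ Tokyo \textbf{12} (2005).

\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin,
I.~Zharkov: \emph{Tropical homology}, Math.\ Ann.\ \textbf{374} (2019).

\bibitem[KN]{KN} K.~Kato, C.~Nakayama: \emph{Log Betti cohomology, log
\'etale cohomology, and log de Rham cohomology of log schemes over
$\CC$}, Kodai Math.\ J.\ \textbf{22} (1999).

\bibitem[KS]{KS} E.~Katz, A.~Stapledon: \emph{Tropical geometry and the
motivic nearby fiber}, Compos.\ Math.\ \textbf{148} (2012).

\bibitem[Ke]{Ke} S.~Keel: \emph{Intersection theory of moduli space of
stable $n$-pointed curves of genus zero}, Trans.\ Amer.\ Math.\ Soc.\
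\textbf{330} (1992).

\bibitem[KZ]{KZ} G.~Kerr, I.~Zharkov: \emph{Phase tropical
hypersurfaces}, Geom.\ Topol.\ \textbf{22} (2018).

\bibitem[MSW]{MSW} J.~Mairhuber, I.~Schoenberg, R.~Williamson: \emph{On
variation diminishing transformations on the circle}, Rend.\ Circ.\
Mat.\ Palermo \textbf{8} (1959).

\bibitem[MR]{MR} T.~Mandel, H.~Ruddat: \emph{Descendant log
Gromov--Witten invariants for toric varieties and tropical curves},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{373} (2020).

\bibitem[Mi1]{Mi1} G.~Mikhalkin: \emph{Decomposition into
pairs-of-pants for complex algebraic hypersurfaces}, Topology
\textbf{43} (2004).

\bibitem[Mi2]{Mi2} G.~Mikhalkin: \emph{Enumerative tropical algebraic
geometry in $\RR^2$}, J.\ Amer.\ Math.\ Soc.\ \textbf{18} (2005).

\bibitem[NO]{NO} C.~Nakayama, A.~Ogus: \emph{Relative rounding in toric
and logarithmic geometry}, Geom.\ Topol.\ \textbf{14} (2010).

\bibitem[NS]{NS} T.~Nishinou, B.~Siebert: \emph{Toric degenerations of
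toric varieties and tropical curves}, Duke Math.\ J.\ \textbf{135}
(2006).

\bibitem[Pa]{Pa} R.~Pandharipande: \emph{The canonical class of
$\overline M_{0,n}(\PP^r,d)$ and enumerative geometry}, Internat.\
Math.\ Res.\ Notices (1997).

\bibitem[Ra]{Ra} D.~Ranganathan: \emph{Skeletons of stable maps I:
rational curves in toric varieties}, J.\ London Math.\ Soc.\
\textbf{95} (2017).

\bibitem[Si]{Si} D.~Sinha: \emph{Manifold-theoretic compactifications
of configuration spaces}, Selecta Math.\ \textbf{10} (2004).

\bibitem[Ty]{Ty} I.~Tyomkin: \emph{Enumeration of rational curves with
cross-ratio constraints}, Adv.\ Math.\ \textbf{305} (2017).

\bibitem[Vi]{Vi} O.~Viro: \emph{On basic concepts of tropical
geometry}, Proc.\ Steklov Inst.\ Math.\ \textbf{273} (2011).

\end{thebibliography}

\end{document}
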